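\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Sb}{Sb}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\newcommand{\Cy}{\mathrm{C}}
\newcommand{\Di}{\mathrm{D}}
\newcommand{\Su}{\mathrm{S}}
\newcommand{\cy}{\mathsf{c}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\tr}{\mathsf{p}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rep}{\mathsf{R}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\RCA}{\mathsf{RCA}}
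\newcommand{\RPA}{\mathsf{RPA}}
\newcommand{\RPEA}{\mathsf{RPEA}}
\newcommand{\RDF}{\mathsf{Rdf}}
\newcommand{\Gdf}{\mathit{df}}
\newcommand{\Gsc}{\mathit{sc}}
\newcommand{\Gpa}{\mathit{pa}}
\newcommand{\Gca}{\mathit{ca}}
\newcommand{\Gpea}{\mathit{pea}}
\newcommand{\Gra}{\mathit{ra}}

\begin{document}

\title[Positive operations and relative finite axiomatizability]{Positive operations and relative finite axiomatizability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Andr\'eka, Gyenis and N\'emeti proved that Halmos' substitution operations are finitely axiomatizable over the cylindrifications. We ask which further operations on relations can be added at the price of finitely many axioms. For $3\le\alpha<\omega$, we show that a finite set of operations defined by existential positive formulas is finitely axiomatizable over $\RPA_\alpha$, or over $\RPEA_\alpha$, only if all its members are term-definable there. The same holds over $\RRA$. It holds over $\RCA_\alpha$ for sets of conjunctive operators closed under renaming of variables. For infinite $\alpha$, we show that the transpositions cannot be axiomatized over $\RCA_\alpha$ by equations in finitely many variables. This solves a problem of Andr\'eka, N\'emeti and Tuza.
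\end{abstract}

\maketitle

\section{Where we stand and where we go}\label{sec:intro}

An algebra of relations is a Boolean algebra of $\alpha$-ary relations on a set, with further operations that mirror connectives of first-order logic. Monk showed that the laws of such algebras do not follow from finitely many of them, first for the class $\RRA$ of representable relation algebras \cite{M64}, and then for the classes $\RCA_\alpha$ of representable cylindric algebras, $3\le\alpha<\omega$ \cite{M69}. Johnson \cite{J69} did the same for the diagonal-free, the polyadic and the polyadic equality algebras, and he began to ask which operations are responsible.

The classical operations are the cylindrifications $\cy_i$, the replacements $\su_{ij}$, the transpositions $\tr_{ij}$ and the diagonal constants $\di_{ij}$, for $i,j<\alpha$. Taking the Boolean operations for granted, we group them into the signatures
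\begin{gather*}
\Gdf=\{\cy_i\},\qquad \Gsc=\Gdf\cup\{\su_{ij}\},\\
\Gpa=\Gsc\cup\{\tr_{ij}\},\qquad \Gca=\Gsc\cup\{\di_{ij}\},\qquad \Gpea=\Gpa\cup\Gca .
\end{gather*}
The representable algebras of signatures $\Gdf,\Gpa,\Gca,\Gpea$ form the classes $\RDF_\alpha$, $\RPA_\alpha$, $\RCA_\alpha$, $\RPEA_\alpha$, up to term equivalence. For $\alpha=2$, the signature $\Gra$ of $\RRA$ consists of composition, converse and the identity. A set $F$ of operations is \emph{finitely axiomatizable over} a signature $G$ if there is a finite set $\Sigma$ of first-order sentences such that an algebra of signature $G\cup F$ is representable exactly when it satisfies $\Sigma$ and its $G$-reduct is representable.

Let $3\le\alpha<\omega$. Andr\'eka proved that the diagonals are not finitely axiomatizable over $\Gdf$ or over $\Gpa$, and Andr\'eka, N\'emeti and Tuza proved that the transpositions are not finitely axiomatizable over $\Gca$. This settled Johnson's questions.%
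\footnote{See \cite[Theorems 4 and 6]{A97} and \cite{ANT}. These papers also show that the axioms need unboundedly many variables.}
Recently, Andr\'eka, Gyenis and N\'emeti \cite{AGyN} found a result in the opposite direction: $\Gpa$ is finitely axiomatizable over $\Gdf$.

Behind these results on particular operations there is a general question. \emph{Which operations on relations can be added to the classical ones at the price of finitely many axioms?} A term-definable operation can always be added, with its definition as the only new axiom. The theorem of \cite{AGyN} shows that there are less trivial examples, and one may hope to continue in this way, to richer and richer signatures. We show that this is impossible for a large class of operations.

An operation on $\alpha$-ary relations is \emph{first-order} if its value at $X_1,\dots,X_k$ is defined, over every base set, by a fixed formula $\varphi(v_0,\dots,v_{\alpha-1})$ in the relation symbols $X_1,\dots,X_k$ and equality. It is \emph{positive} if $\varphi$ can be built from atomic formulas by $\wedge$, $\vee$ and $\exists$, with any number of bound variables. It is a \emph{conjunctive operator} if, in addition, $\vee$ is not used and each $X_i$ occurs exactly once. All the operations listed above are conjunctive operators. So are the $\alpha$-ary analogues of composition, and the operators
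\[
Q_n\big((X_{ij})_{i<j<n}\big)=\Big\{(u_0,u_1):\ \exists u_2\dots\exists u_{n-1}\ \bigwedge_{i<j<n}(u_i,u_j)\in X_{ij}\Big\}
\]
on binary relations, which go back to J\'onsson \cite{Jon}.

\begin{theorem}[no new positive operation is finitely axiomatizable]\label{main1}
Let $G$ be $\Gpa$ or $\Gpea$ with $3\le\alpha<\omega$, or let $G$ be $\Gra$ with $\alpha=2$. A finite set $F$ of positive operations is finitely axiomatizable over $G$ if and only if every member of $F$ is term-definable from $G$.
\end{theorem}

\begin{theorem}[the polyadic operations are as far as one can go]\label{main2}
Let $3\le\alpha<\omega$, and let $F$ be a finite set of positive operations that contains the $\su_{ij}$. If $F$ is finitely axiomatizable over $\Gdf$, then every member of $F$ is term-definable from $\Gpa$.
\end{theorem}

Together with \cite{AGyN}, Theorem~\ref{main2} characterizes Halmos' choice of operations. Up to term equivalence, $\Gpa$ is the largest positive signature containing $\Gsc$ that is finitely axiomatizable over the cylindrifications.

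For cylindric algebras we need one more notion. If $\rho$ is a permutation of $\alpha$ and $\Su_\rho$ is the corresponding substitution, then
\[
f^\rho(X_1,\dots,X_k)=\Su_\rho f(\Su_{\rho^{-1}}X_1,\dots,\Su_{\rho^{-1}}X_k)
\]
is a \emph{renaming} of $f$. For instance, the renamings of $\cy_0$ are the $\cy_i$, and those of $\tr_{01}$ are the $\tr_{ij}$ with $i\ne j$. The five signatures displayed above are closed under renaming.

\begin{theorem}[no new operator is finitely axiomatizable over $\cy_i,\di_{ij}$]\label{main3}
Let $3\le\alpha<\omega$, and let $F$ be a finite set of conjunctive operators. Assume that $F$ is closed under renaming, or that $\alpha\le4$. Then $F$ is finitely axiomatizable over $\Gca$ if and only if every member of $F$ is term-definable from $\Gca$.
\end{theorem}

The negative answers to Johnson's questions are instances of these three theorems. The main step towards all three is the next result, in which we allow any first-order operations as auxiliaries. An \emph{$n$-variable operation} is one that can be defined by a first-order formula using only $v_0,\dots,v_{n-1}$.

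\begin{theorem}[an extra variable costs infinitely many axioms]\label{main4}
Let $2\le\alpha\le n<\omega$ and $n\ge3$. Put $G_0=\Gsc$ if $\alpha\ge3$, and $G_0=\Gra$ if $\alpha=2$. Let $f$ be a positive operation which is not an $n$-variable operation, and let $F\supseteq G_0\cup\{f\}$ be a finite set of first-order operations. Every finite set of sentences valid in the representable algebras of signature $F$ has a finite model $\gA$ such that
\begin{enumerate}[label=(\roman*)]
\item the reduct of $\gA$ to the $n$-variable operations in $F$ is a set algebra,
\item the reduct of $\gA$ to $G_0\cup\{f\}$ is not representable.
\end{enumerate}
\end{theorem}

For example, $Q_{n+1}$ is not finitely axiomatizable over $\Gra\cup\{Q_n\}$, for any $n\ge3$.%
\footnote{Applied to the diversity relation, $Q_{n+1}$ tells a set of size $n$ from one of size $n+1$. So it is not an $n$-variable operation.}
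The closest earlier general result is due to Bir\'o \cite{Biro}: expanding the classical algebras by first-order operations never gives a finitely based equational theory. That leaves open whether the added operations need infinitely many axioms of their own. In Theorem~\ref{main4} all the laws of the old operations are granted.

Finally, we turn to infinite dimensions. Andr\'eka, N\'emeti and Tuza ask in \cite{ANT} whether the condition $\alpha<\omega$ can be dropped from their Theorem~2. It is known from \cite{ANS} that an infinite-dimensional quasi-polyadic equality algebra can be non-representable while its cylindric reduct is representable. We answer the question affirmatively.

\begin{theorem}[$\tr_{ij}$ is hard to axiomatize in infinite dimensions, too]\label{main5}
Let $\alpha$ be infinite, and let $\Sigma$ be a set of equations that axiomatizes the equational theory of the set algebras with operations $\cy_i,\di_{ij},\tr_{ij}$, $i,j<\alpha$. For every $k<\omega$ there is an equation in $\Sigma$ that contains more than $k$ distinct variables together with a transposition, a diagonal constant and a cylindrification.
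\end{theorem}

Let us say what is borrowed. The proof of Theorem~\ref{main4} follows Monk's plan \cite{M69}: Ramsey's theorem prevents representations, and the obstacle disappears in an ultraproduct. We also use relativized semantics of the kind described in \cite{HH}. The new task is to make the obstacle visible to an arbitrary given $f$ and invisible to all $n$-variable operations. For this we spread each forbidden clique over a bramble in the graph of $f$. Cores and tree-width are the standard tools for conjunctive queries \cite{CM,DKV}, and our coding of cliques is modelled on reductions used for homomorphism problems \cite{Grohe,ABD}. The remaining proofs use Andr\'eka's method of splitting an atom \cite{A97}, and in Section~\ref{sec:narrow} we adapt the idea of \cite{ANS,ANT} of letting a transposition act on the pieces in an impossible way.

The plan of the paper is the following. Section~\ref{sec:defs} fixes the notation. Section~\ref{sec:patterns} describes positive operations by finite structures. In Section~\ref{sec:wide} we prove Theorem~\ref{main4}. Section~\ref{sec:split} presents the splitting construction. We apply it in Section~\ref{sec:narrow} to prove Theorems~\ref{main1}--\ref{main3}, and in Section~\ref{sec:infinite} to prove Theorem~\ref{main5}.

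\section{Introducing the cast}\label{sec:defs}

In this section, we define our algebras and record what their homomorphisms preserve.

Base sets are nonempty. We write ${}^\alpha U$ for the set of functions $s:\alpha\to U$, and $\Sb(X)$ for the power set of $X$. The sequence $s(i/u)$ has $u$ at place $i$ and agrees with $s$ elsewhere. For $X\subseteq{}^\alpha U$ and $\tau:\alpha\to\alpha$ let
\begin{align*}
\Cy_iX&=\{s\in{}^\alpha U:\ s(i/u)\in X\text{ for some }u\in U\},\\
\Su_\tau X&=\{s\in{}^\alpha U:\ s\circ\tau\in X\},\\
\Di_{ij}&=\{s\in{}^\alpha U:\ s_i=s_j\}.
\end{align*}
The symbols $\cy_i$, $\di_{ij}$, $\su_{ij}$, $\tr_{ij}$ denote $\Cy_i$, $\Di_{ij}$, $\Su_{[i/j]}$, $\Su_{[i,j]}$. Here $[i/j]$ sends $i$ to $j$, $[i,j]$ interchanges $i$ and $j$, and both fix everything else. We have $\Su_\sigma\Su_\tau=\Su_{\sigma\circ\tau}$. For finite $\alpha$, every $\Su_\tau$ is given by a $\Gpa$-term $\su_\tau$. If $\tau$ is not a permutation, then it is a product of replacements, and we take $\su_\tau$ to be an $\Gsc$-term.

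Let $F$ be a set of operations. The \emph{full set algebra} of signature $F$ with base $U$ is $\langle\Sb({}^\alpha U),\cup,\setminus,f^U\rangle_{f\in F}$, and its subalgebras are the \emph{set algebras}. The class $\Rep(F)$ of \emph{representable} algebras consists of the algebras embeddable in a product of full set algebras. So if $\gA\in\Rep(F)$ and $0\ne x\in A$, then some homomorphism into a full set algebra sends $x$ to a nonempty set. An operation is \emph{term-definable from} $G$ if a single term in $G$ and the Boolean operations defines it over every base. We will use that $\RPEA_\alpha=\Rep(\Gpea)$ is a variety for finite $\alpha$, see \cite{HMT}.

Let $\gA$ be a set algebra with base $W$ whose signature contains $\Gsc$ or $\Gra$. For $E\subseteq W\times W$ put
\[
E^{ij}=\{s\in{}^\alpha W:\ (s_i,s_j)\in E\}.
\]
We call $E$ a \emph{binary relation of} $\gA$ if $E^{01}\in A$. We call $X\subseteq W$ a \emph{set of} $\gA$ if $X\times W$ is a binary relation of $\gA$. Composition of binary relations is denoted by $|$.

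\begin{lemma}\label{lem:transfer}
Let $\gA$ be as above, and let $h:A\to\Sb({}^\beta U)$ be a Boolean homomorphism. Assume either that $\beta$ is finite, $3\le\beta\le\alpha$, and $h$ preserves $\cy_i,\su_{ij}$ for $i,j<\beta$, or that $\beta=\alpha=2$ and $h$ preserves $\Gra$. Then to each binary relation $E$ of $\gA$ there corresponds a relation $E'\subseteq U\times U$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $h(E^{ij})=\{s\in{}^\beta U:(s_i,s_j)\in E'\}$ for all $i,j<\beta$.
\item An equality-free sentence with at most $\max(3,\beta)$ variables is true of the relations $E$ in $W$ if and only if it is true of the relations $E'$ in $U$. If $h$ preserves $\di_{ij}$ for $i,j<\beta$, then equality may be used, too.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\ge3$. The set $h(E^{01})$ is closed under $\Cy_i$ for $2\le i<\beta$, and so it determines a relation $E'$ satisfying (i) for $i=0$, $j=1$. The other cases of (i) follow by applying $\su_\tau$ with the non-surjective map $\tau=\langle i,j,\dots,j\rangle\in{}^\beta\beta$. By induction, $h$ now sends the meaning of each formula in the variables $v_i$, $i<\beta$, to its meaning in $U$. This gives (ii).

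For $\beta=2$, put $E'=h(E)$. Both claims follow from Tarski's theorem that every three-variable formula about binary relations with at most two free variables is equivalent to an $\Gra$-term \cite[Section 3.9]{TG}.
\end{proof}

In particular, $E\mapsto E'$ preserves the Boolean operations, converse and composition. For a set $X$ of $\gA$ we define $X'\subseteq U$ by $(X\times W)'=X'\times U$.

\section{Positive operations and their patterns}\label{sec:patterns}

In this section, $2\le\alpha<\omega$. We attach finite structures to a positive operation, and we read off from them when the operation is term-definable.

\begin{definition}
A \emph{pattern} is a structure $Z=\langle V,X_1,\dots,X_k,t\rangle$ where $V$ is finite, $X_i\subseteq{}^\alpha V$ and $t\in{}^\alpha V$. The \emph{tuples of} $Z$ are $t$ and the members of the $X_i$. A \emph{homomorphism} from $Z$ to $\langle U,Y_1,\dots,Y_k,s\rangle$ is a map $g:V\to U$ such that $g\circ t=s$, and $g\circ x\in Y_i$ for all $x\in X_i$. The pattern defines the operation
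\[
f_Z^U(Y_1,\dots,Y_k)=\{s\in{}^\alpha U:\ Z\text{ has a homomorphism to }\langle U,Y_1,\dots,Y_k,s\rangle\}.
\]
The \emph{graph of} $Z$ has vertex set $V$, and two distinct vertices are adjacent if they occur together in a tuple of $Z$.
\end{definition}

Every positive operation $f$ is the union of the $f_Z$ over a finite set $\cZ$ of patterns. To see this, write its formula as a disjunction of prenex conjunctive formulas, and in each disjunct identify the variables that are declared equal. If there is a homomorphism $Z'\to Z$, then $f_Z\subseteq f_{Z'}$. So we may replace each pattern by a smallest endomorphic image, and then discard redundant patterns, to achieve that
\begin{equation}\label{eq:reduced}
\parbox{.8\textwidth}{every homomorphism between members of $\cZ$ is an automorphism of a single member.}
\end{equation}
We fix such a set $\cZ$ for each $f$, and call its members \emph{the patterns of} $f$. By \eqref{eq:reduced}, each vertex of such a pattern occurs in one of its tuples. A conjunctive operator has a single pattern, in which every $X_i$ is a singleton.

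The \emph{width} of a pattern is the least $n$ such that edges can be added to its graph to get a chordal graph whose cliques have at most $n$ vertices. This is the tree-width of the graph plus one.

\begin{lemma}\label{lem:terms}
Let $Z$ be a pattern.
\begin{enumerate}[label=(\roman*)]
\item If $Z$ has width at most $n$, where $n\ge\alpha$, then $f_Z$ is an $n$-variable operation.
\end{enumerate}
Assume now that $\alpha\ge3$ and that $Z$ has width at most $\alpha$.
\begin{enumerate}[label=(\roman*),start=2]
\item $f_Z$ is term-definable from $\Gpea$.
\item If $t$ is repetition-free, then $f_Z$ is term-definable from $\Gpa$.
\item If no two distinct repetition-free tuples of $Z$ have the same range, then $f_Z$ is term-definable from $\Gca$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a chordal graph witnessing the width. A chordal graph is complete or has two non-adjacent simplicial vertices, and $\ran t$ is a clique. So the vertices outside $\ran t$ can be deleted one by one in such a way that, when $v$ is deleted, its remaining neighbours form a clique $N_v$.

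(i) Start from the conjunction of the atomic formulas $X_i(x)$, $x\in X_i$, with the vertices as variables. When $v$ is deleted, replace the conjuncts in which $v$ is free by their conjunction preceded by $\exists v$. The free variables of this new conjunct lie in $N_v$. At the end, substitute suitable variables $v_i$ for the vertices in $\ran t$, and add the equalities $v_i=v_j$ for $t_i=t_j$. Every subformula of the result has at most $n$ free variables, so the bound variables can be renamed to lie among $v_0,\dots,v_{n-1}$.

(ii), (iii) We repeat this with terms. A \emph{constraint} is a pair $(e,x)$ of a term $e$ and a sequence $x\in{}^\alpha V$ whose range is a clique. It requires of a map $g$ that $g\circ x$ belong to the value of $e$. Start with the constraints given by the $X_i$. When $v$ is deleted, choose an injection $\iota:N_v\cup\{v\}\to\alpha$. Replace the constraints $(e,x)$ with $v\in\ran x$ by the single constraint $(e',x')$, where
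\[
e'=\cy_{\iota(v)}\prod_{(e,x)}\su_{\iota\circ x}\,e .
\]
Here $x'$ has $w$ at place $\iota(w)$ for $w\in N_v$, and a fixed member of $N_v$ at the other places ($t_0$, if $N_v$ is empty). The value of $e'$ depends only on the coordinates in $\iota[N_v]$. So a map satisfies $(e',x')$ exactly when it can be extended to $v$ so as to satisfy the replaced constraints. When only $\ran t$ is left, choose $\iota:\ran t\to\alpha$ with $t\circ\iota$ the identity. Then $f_Z$ is defined by
\[
\prod_{(e,x)}\su_{\iota\circ x}\,e\ \cdot\prod_{i\ne j,\ t_i=t_j}\di_{ij}.
\]

(iv) The new sequences $x'$ all have repetitions, and $\su_{\iota\circ x}$ is an $\Gsc$-term unless $x$ is repetition-free. A repetition-free $x$ met at the deletion of $v$ has range $N_v\cup\{v\}$. So there is at most one such $x$, and we choose $\iota=x^{-1}$. A repetition-free $x$ met in the last step equals $t$. In both cases $\iota\circ x$ is the identity.
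\end{proof}

For patterns of large width we use a theorem of Seymour and Thomas. A \emph{bramble} in a graph is a family of nonempty connected sets of vertices, any two of which intersect or are joined by an edge.

\begin{theorem}[\cite{ST}]\label{thm:bramble}
A finite graph of tree-width at least $n$ has a bramble $\cB$ such that every set of at most $n$ vertices is disjoint from some member of $\cB$.
\end{theorem}

Next we choose arguments for $f$ which single out one of its patterns. Let $Z=\langle V,X_1,\dots,X_k,t\rangle$ be a pattern of $f$. A \emph{$Z$-system} on a set $W$ consists of pairwise disjoint sets $W_v\subseteq W$ and relations $E_{uv}\subseteq W_u\times W_v$, for all $u,v\in V$. For $x\in{}^\alpha V$ put
\begin{equation}\label{eq:box}
[x]=\bigcap_{i,j<\alpha}(E_{x_ix_j})^{ij},\qquad Y_i=\bigcup_{x\in X_i}[x],\qquad \bar Y=(Y_1,\dots,Y_k).
\end{equation}
A \emph{transversal} of the system is a map $g:V\to W$ such that $(g(u),g(v))\in E_{uv}$ whenever $u$ and $v$ are equal or adjacent.

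\begin{lemma}\label{lem:local}
For every $Z$-system the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $g$ is a transversal, then $g\circ t\in[t]\cap f^W(\bar Y)$.
\item Let $s\in[t]$, and let $g'$ be a homomorphism from some pattern of $f$ to $\langle W,\bar Y,s\rangle$. Then there is a transversal $g$ with $g\circ t=s$ and $\ran g=\ran g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map $g:V\to W$ is a transversal if and only if $g\circ x\in[x]$ for every tuple $x$ of $Z$. This gives (i).

For (ii), let $\pi$ send the members of $W_v$ to $v$. Then $\pi\circ y=x$ for all $y\in[x]$. Every vertex in the domain of $g'$ occurs in a tuple, so $\pi\circ g'$ is defined, and it is a homomorphism to $Z$. By \eqref{eq:reduced} it is an automorphism of $Z$. Put $g=g'\circ(\pi\circ g')^{-1}$. This is a homomorphism from $Z$ to $\langle W,\bar Y,s\rangle$, and $\pi\circ g$ is the identity. If $x\in X_i$, then $g\circ x\in[y]$ for some $y\in X_i$, and applying $\pi$ gives $y=x$. Also $g\circ t=s\in[t]$.
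\end{proof}

\section{Wide operations are not finitely axiomatizable over narrow ones}\label{sec:wide}

In this section, we prove Theorem~\ref{main4}. Fix $\alpha,n,G_0,f,F$ as in its statement. By Lemma~\ref{lem:terms}(i), $f$ has a pattern $Z=\langle V,X_1,\dots,X_k,t\rangle$ of width greater than $n$. Let $\cB$ be a bramble in its graph as in Theorem~\ref{thm:bramble}, and put
\[
b=(4n+1)\,|\cB| .
\]

The idea is this. We take a graph whose edges are coloured with $m$ colours, and we define the operations as if certain monochromatic cliques of size $b$ did not exist. The elements of the base are small pieces of the graph. No $n$ pieces cover one of these cliques, so the $n$-variable operations are not affected. On the other hand, $f$ can assemble such a clique from $|V|$ pieces, and Ramsey's theorem provides one in every representation.

We need the cliques to overlap very little. The following is a weak form of the sparse Ramsey theorems, cf.\ \cite{NR}.

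\begin{lemma}\label{lem:ramsey}
For every $m\ge2$ there are $N<\omega$ and a family $\cK$ of $b$-element subsets of $N$ such that distinct members of $\cK$ have at most four common elements, and every colouring of the two-element subsets of $N$ with $m$ colours makes some member of $\cK$ monochromatic.
\end{lemma}

\begin{proof}
By Ramsey's theorem, there is $r$ such that every $m$-coloured complete graph on $r$ vertices has a monochromatic $b$-set. So for $N\ge r$ and any colouring, a uniformly random $b$-subset of $N$ is monochromatic with probability at least $\delta=1/\binom rb$. Choose $M=\lceil\delta^{-1}N^2\ln m\rceil$ such sets independently. The probability that some colouring makes none of them monochromatic is at most $m^{N^2/2}e^{-\delta M}\le m^{-N^2/2}$. The probability that two of them share five elements is at most $M^2\binom b5(b/N)^5=O(1/N)$. For large $N$ the sum of the two is less than $1$.
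\end{proof}

Fix $m\ge2$ and the corresponding $N$ and $\cK$. For each $K\in\cK$ choose a map $j\mapsto B^K_j$ from $K$ to $\cB$ that takes every value $4n+1$ times. For $v\in V$ let
\[
K_v=\{j\in K:\ v\in B^K_j\}.
\]

Consider the structures which consist of disjoint sets $P_0,\dots,P_{N-1}$ of \emph{points}, with one of $m$ colours assigned to each unordered pair of points from different sets. Let $P$ be the Fra\"iss\'e limit of the finite ones, and let $\Gamma$ be its automorphism group. Our base set is the disjoint union
\[
W=P\cup\big\{(K,v,x):\ K\in\cK,\ v\in V,\ x\in\textstyle\prod_{j\in J}P_j\text{ for some }J\subseteq K_v\big\}.
\]
The group $\Gamma$ acts on $W$, by $\gamma(K,v,x)=(K,v,\gamma\circ x)$. The \emph{support} of $p\in P$ is $\{p\}$, that of $(K,v,x)$ is $\ran x$, and that of a subset of $W$ is the union of the supports of its members.

A \emph{bad clique} is a monochromatic set $\{p_j:j\in K\}$, where $K\in\cK$ and $p_j\in P_j$. A finite subset of $W$ is \emph{good} if its support contains no bad clique. Goodness is preserved by $\Gamma$ and by passing to subsets.

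\begin{lemma}\label{lem:good}
The good sets have the following two properties.
\begin{enumerate}[label=(\roman*)]
\item Every subset of $W$ with at most $n$ elements is good.
\item Let $C\subseteq D$, let $D$ and $C\cup\{w\}$ be good, and let $m\ge b^2(|D|+1)^2$. Then $D\cup\{\gamma w\}$ is good for some $\gamma\in\Gamma$ that fixes $C$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K\in\cK$. The elements of our set that have the form $(K,v,x)$ involve at most $n$ vertices $v$. Some member of $\cB$ contains none of these vertices. Hence there are $4n+1$ indices $j\in K$ such that the supports of these elements miss $P_j$. The support of any other element meets $P_j$ for at most four $j\in K$. So the whole support misses $P_j$ for some $j\in K$.

(ii) Let $S$ and $T$ be the supports of $C$ and $D$, and let $Q$ be the support of $w$ with $S$ removed. Form a finite structure from $T$ and a disjoint copy $Q'$ of $Q$. Colour $S\cup Q'$ as $S\cup Q$ is coloured. Give each pair between $T\setminus S$ and $Q'$ that needs a colour its own colour, used on no other pair of $T\cup Q'$. There are enough colours, because $|T\cup Q'|\le b(|D|+1)$. As $P$ is the Fra\"iss\'e limit, we may assume that $Q'\subseteq P$, and that some $\gamma\in\Gamma$ fixes $S$ pointwise and maps $Q$ onto $Q'$. A bad clique in $T\cup Q'$ has at least three points, so it contains no pair with a colour of its own. It therefore lies in $T$ or in $S\cup Q'=\gamma[S\cup Q]$. Both are impossible.
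\end{proof}

We now define an algebra $\gA_m$ of signature $F$. Its universe $A_m$ is the Boolean set algebra of all $\Gamma$-invariant subsets of ${}^\alpha W$. It is finite, because $P$ is homogeneous in a finite relational language.

Consider first-order sentences that have members of $A_m$ as relation symbols and members of $W$ as parameters. Define $\Vdash\psi$ by the usual truth conditions for atomic sentences and Boolean connectives, read $\forall$ as $\neg\exists\neg$, and let
\begin{equation}\label{eq:force}
\parbox{.8\textwidth}{$\Vdash\exists v\,\psi(v)$ if and only if $\Vdash\psi(w)$ for some $w\in W$ which, together with the parameters of $\psi(v)$, forms a good set.}
\end{equation}
The relation $\Vdash$ is invariant under the action of $\Gamma$ on the parameters. For each $o\in F$ choose a defining formula $\varphi_o$, independently of $m$, and put
\[
o^{\gA_m}(\bar a)=\{s\in{}^\alpha W:\ \Vdash\varphi_o(\bar a;s)\}\in A_m .
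\]
If $o$ is an $n$-variable operation, we choose $\varphi_o$ with $n$ variables. By Lemma~\ref{lem:good}(i), the restriction in \eqref{eq:force} is then void, and $o^{\gA_m}$ is the true operation $o^W$. So $\gA_m$ satisfies (i) of Theorem~\ref{main4}.

For $\varphi_f$ we choose the disjunction of the prenex formulas that describe the patterns of $f$, with one quantified variable for each vertex. Then
\begin{equation}\label{eq:fA}
\parbox{.8\textwidth}{$s\in f^{\gA_m}(\bar a)$ if and only if some pattern of $f$ has a homomorphism to $\langle W,\bar a,s\rangle$ whose range is good.}
\end{equation}

\begin{lemma}\label{lem:nonrep}
The reduct of $\gA_m$ to $G_0\cup\{f\}$ is not representable.
\end{lemma}

\begin{proof}
Otherwise this reduct has a homomorphism $h$ into a full set algebra, with base $U$, say. Lemma~\ref{lem:transfer} applies to all $\Gamma$-invariant sets and binary relations on $W$, and we use its primed notation.

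Let $L_c$ be the set of ordered pairs of points that have colour $c$. Choose $p_j\in P_j'$ for each $j<N$. The relations $L_c'$ are symmetric, and for $i\ne j$ exactly one of them contains $(p_i,p_j)$. By Lemma~\ref{lem:ramsey}, there are $K\in\cK$ and a colour $c$ such that
\begin{equation}\label{eq:mono}
(p_i,p_j)\in L_c'\qquad\text{for all distinct }i,j\in K.
\end{equation}
For this $K$ we define the following invariant sets and relations, where $v\in V$, $J\subseteq K_v$ and $j\in K$:
\begin{align*}
W_{v,J}&=\{(K,v,x)\in W:\ \dom x=J\},\qquad W_v=W_{v,K_v},\\
\pi_j&=\{((K,u,x),x_j):\ (K,u,x)\in W,\ j\in\dom x\},\\
\eta&=\{((K,u,x),(K,u,y))\in W\times W:\ x\subseteq y\}.
\end{align*}
The set $W_{v,\emptyset}$ is nonempty. For $j\in K_v\setminus J$ and $i\in K$, the three-variable sentences
\begin{gather*}
(\forall x\in W_{v,J})(\forall y\in P_j)(\exists z\in W_{v,J\cup\{j\}})\,\big(\eta(x,z)\wedge\pi_j(z,y)\big),\\
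\forall x\forall y\forall z\,\big(\eta(x,z)\wedge\pi_i(x,y)\to\pi_i(z,y)\big)
\end{gather*}
are true in $W$. So their primed versions are true in $U$. Adding the members of $K_v$ one at a time, we get an element $w_v\in W_v'$ such that
\begin{equation}\label{eq:codes}
(w_v,p_j)\in\pi_j'\qquad\text{for all }j\in K_v .
\end{equation}

Now consider the $Z$-system on $W$ given by the sets $W_v$ and the relations
\[
E_{uv}=(W_u\times W_v)\ \cap\bigcap_{j\in K_u\cap K_v}\pi_j\,|\,\pi_j^{-1}\ \cap\bigcap_{i\in K_u,\ j\in K_v,\ i\ne j}\pi_i\,|\,L_c\,|\,\pi_j^{-1}.
\]
The $W_v'$ and $E_{uv}'$ form a $Z$-system on $U$. By Lemma~\ref{lem:transfer}(i), $h$ sends the relations \eqref{eq:box} of the first system to those of the second. By \eqref{eq:mono} and \eqref{eq:codes}, $v\mapsto w_v$ is a transversal of the second system. So Lemma~\ref{lem:local}(i) gives
\[
h\big([t]\cap f^{\gA_m}(\bar Y)\big)=h([t])\cap f^U\big(h(Y_1),\dots,h(Y_k)\big)\ne\emptyset .
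\]
Thus $[t]\cap f^{\gA_m}(\bar Y)\ne\emptyset$. By \eqref{eq:fA} and Lemma~\ref{lem:local}(ii), the first system has a transversal $g$ whose range is good.

Write $g(v)=(K,v,x^v)$, and let $j\in K$. If $u,v\in B^K_j$ are adjacent, then $x^u_j=x^v_j$ by the definition of $E_{uv}$. Since $B^K_j$ is nonempty and connected, $x^v_j$ is one and the same point $q_j\in P_j$ for all $v\in B^K_j$. For distinct $i,j\in K$ there are $u\in B^K_i$ and $v\in B^K_j$ which are equal or adjacent, because $\cB$ is a bramble. Then $(g(u),g(v))\in E_{uv}$ gives $(q_i,q_j)\in L_c$. So $\{q_j:j\in K\}$ is a bad clique in the support of $\ran g$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ultra}
Let $\gA^*$ be a nonprincipal ultraproduct of the $\gA_m$, $m\ge2$. Every countable subalgebra $\gB$ of $\gA^*$ is isomorphic to a set algebra of signature $F$.
\end{lemma}

\begin{proof}
Let $W^*$ be the corresponding ultraproduct of the base sets. Call a finite subset of $W^*$ good if its $m$th component is good for almost all $m$. For a sentence $\psi$ with relation symbols from $B$ and parameters from $W^*$, let $\Vdash\psi$ mean that this holds in almost all components. By \L o\'s' theorem, $\Vdash$ obeys the Boolean truth conditions and \eqref{eq:force}. Each $a\in B$ determines the relation $a^*=\{s\in{}^\alpha W^*:\ \Vdash a(s)\}$.

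Suppose that $D\subseteq W^*$ is finite and good, that it contains the parameters of $\psi(v)$, and that $\Vdash\exists v\,\psi(v)$. Lemma~\ref{lem:good}(ii) applies in almost all components, with $C$ the set of parameters. By the invariance of $\Vdash$, it gives $w\in W^*$ such that $\Vdash\psi(w)$ and $D\cup\{w\}$ is good.

Start with a singleton and repeat this step $\omega$ times, attending to every sentence in turn. We get a countable nonempty set $U\subseteq W^*$ with two properties. All its finite subsets are good, and whenever $\Vdash\exists v\,\psi(v)$ with parameters in $U$, we have $\Vdash\psi(w)$ for some $w\in U$. Put $h(a)=a^*\cap{}^\alpha U$. For sentences with parameters in $U$, induction gives
\[
\langle U,h(a)\rangle_{a\in B}\vDash\psi\quad\Longleftrightarrow\quad\Vdash\psi .
\]
In the quantifier step, the first property is used from left to right and the second from right to left.

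Clearly $h$ is a Boolean homomorphism. For $o\in F$ and $s\in{}^\alpha U$ we get
\[
s\in h(o^{\gB}(\bar a))\iff{}\Vdash\varphi_o(\bar a;s)\iff s\in o^U(h(\bar a)).
\]
Finally, if $a\ne0$, then $\Vdash\exists v_0\dots\exists v_{\alpha-1}\,a(v_0,\dots,v_{\alpha-1})$ by Lemma~\ref{lem:good}(i), and so $h(a)\ne\emptyset$. Hence $h$ is an embedding.
\end{proof}

We now prove Theorem~\ref{main4}. Let $\Sigma$ be a finite set of sentences valid in $\Rep(F)$. By Lemma~\ref{lem:ultra}, a countable elementary subalgebra of $\gA^*$ satisfies $\Sigma$. So $\gA^*$ does, and hence some $\gA_m$ does. We have seen that $\gA_m$ is finite and has property (i), and Lemma~\ref{lem:nonrep} is (ii). This proves the theorem.

\section{Splitting an orbit}\label{sec:split}

In this section, $\alpha\ge3$ may be finite or infinite. We set up the version of splitting that the next two sections need.

Let $\Pi$ be the group of those permutations of $\alpha$ that move only finitely many elements. For $X\subseteq{}^\alpha W$ and $\tau\in\Pi$ write $X\tau=\{s\circ\tau:s\in X\}$, so that $\Su_\tau X=X\tau^{-1}$. Let $\Gamma$ be a permutation group on $W$, and let $\gB$ be the $\Gpea$-set algebra of all $\Gamma$-invariant subsets of ${}^\alpha W$. Its atoms are the orbits of $\Gamma$. Fix an orbit $R$ which consists of repetition-free sequences, and put
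\[
\Lambda=\{\lambda\in\Pi:\ R\lambda=R\}.
\]
The group $\Lambda$ acts freely on $R$. A \emph{line} of $R$ in direction $i$ is the set of all members of $R$ that agree with a given member outside place $i$.

\begin{definition}
Let $\Omega$ be a finite nonempty set on which $\Lambda$ acts from the right. The Boolean part of $\gB[\Omega]$ is the complete atomic Boolean algebra with the following atoms: the orbits not of the form $R\tau$, $\tau\in\Pi$; and the pairs $\langle a,\tau\rangle\in\Omega\times\Pi$, where $\langle a\lambda,\tau\rangle$ is identified with $\langle a,\lambda\circ\tau\rangle$ for $\lambda\in\Lambda$. We regard $B$ as a subset by putting $R\tau=\sum_{a\in\Omega}\langle a,\tau\rangle$. Let $x^+$ be the least member of $B$ above $x$. Define
\[
\cy_ix=\Cy_i(x^+),\qquad \di_{ij}=\Di_{ij},\qquad \su_{ij}x=\cy_i(\di_{ij}\cdot x)\quad(i\ne j),\qquad \su_{ii}x=x.
\]
For $\sigma\in\Pi$, let $\su_\sigma$ be the Boolean automorphism that agrees with $\Su_\sigma$ on $B$ and sends $\langle a,\tau\rangle$ to $\langle a,\tau\circ\sigma^{-1}\rangle$. Put $\tr_{ij}=\su_{[i,j]}$.
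\end{definition}

Then $\gB$ is a subalgebra of $\gB[\Omega]$, and $\su_\sigma\su_\tau=\su_{\sigma\circ\tau}$ for $\sigma,\tau\in\Pi$. A \emph{colouring} is a map $\chi:R\to\Omega$. It is \emph{full} if it maps every line onto $\Omega$. It is \emph{equivariant} if $\chi(s\circ\lambda)=\chi(s)\lambda$ for all $\lambda\in\Lambda$.

A \emph{sum function} is a map $\mu:{}^\alpha\ZZ_r\to\ZZ_r$ such that adding $a$ to one coordinate adds $a$ to the value. Such a map exists for every $\alpha$. Indeed, choose a representative in each class of sequences that differ at finitely many places, and add up the differences from the representative. A sum function is invariant under $\Pi$.

\begin{lemma}\label{lem:split}
Each of the following algebras is isomorphic to a set algebra.
\begin{enumerate}[label=(\roman*)]
\item $\gB[\Omega]$, if there is a full equivariant colouring.
\item The $\Gca$-reduct of $\gB[\Omega]$, if there is a full colouring.
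\item The $\{\di_{ij},\tr_{ij}\}$-reduct of $\gB[\Omega]$, if there is a surjective equivariant colouring.
\item The $\Gpa$-reduct of $\gB[\Omega]$, if $\Omega=\ZZ_r$ and $\Lambda$ acts by translations.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a surjective colouring. Choose one $\tau$ from each coset $\Lambda\tau$ of $\Lambda$ in $\Pi$. Send $\langle a,\tau\rangle$ to $\chi^{-1}(a)\tau$, send the other atoms to themselves, and extend by unions. This is a Boolean embedding which is the identity on $B$, so it preserves the diagonals. If $\chi$ is full, then $\Cy_i(\chi^{-1}(a)\tau)=\Cy_i(R\tau)$, so the $\cy_i$ and the $\su_{ij}$ are preserved. If $\chi$ is equivariant, then $\langle a,\tau\rangle$ goes to $\chi^{-1}(a)\tau$ for every $\tau\in\Pi$, so the $\tr_{ij}$ are preserved. This proves (i)--(iii).

For (iv), take the base $W\times\ZZ_r$. Write its sequences as $s\times w$, and put $\hat X=\{s\times w:s\in X,\ w\in{}^\alpha\ZZ_r\}$. The map $X\mapsto\hat X$ preserves unions and all $\Gpa$-operations. There is an equivariant colouring $\chi_0$ of $R$, because $\Lambda$ acts freely. With a sum function $\mu$,
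\[
\hat\chi(s\times w)=\chi_0(s)+\mu(w)
\]
is a full equivariant colouring of $\hat R$. Send $\langle a,\tau\rangle$ to $\hat\chi^{-1}(a)\tau$, and every other atom $O$ to $\hat O$. As above, we get a Boolean embedding that extends $X\mapsto\hat X$ and preserves the $\cy_i$ and the $\tr_{ij}$. It preserves $\su_{ij}$ for $i\ne j$ as well. Indeed, this operation is completely additive, and it sends both $\langle a,\tau\rangle$ and its image to zero, since the members of $R\tau$ and of $\hat R\tau$ are repetition-free.
\end{proof}

\begin{lemma}\label{lem:few}
Let $x_1,\dots,x_k$ be elements of $\gB[\Omega]$. They lie in a subalgebra isomorphic to $\gB[\Omega']$, for a quotient $\Omega'$ of the $\Lambda$-set $\Omega$ with the following properties. If $\alpha$ is finite, then $|\Omega'|\le2^{k\cdot\alpha!}$. If $\Lambda=\Pi$ and this group acts trivially on $\Omega$, then $|\Omega'|\le2^k$.
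\end{lemma}

\begin{proof}
Let $a\sim a'$ mean that $\langle a,\tau\rangle\le x_i\Leftrightarrow\langle a',\tau\rangle\le x_i$ for all $i$ and all $\tau\in\Pi$. This equivalence relation is $\Lambda$-invariant, and $\Omega'=\Omega/{\sim}$ satisfies the bounds. The elements that never separate $\langle a,\tau\rangle$ from $\langle a',\tau\rangle$ when $a\sim a'$ form the required subalgebra.
\end{proof}

\section{Narrow operations that need $\di_{ij}$ or $\tr_{ij}$ are not finitely axiomatizable}\label{sec:narrow}

In this section, $3\le\alpha<\omega$. Theorem~\ref{main4} leaves us with operations that are term-definable from $\Gpea$. To deal with these we need the algebras below. Part (i) is essentially the construction of \cite{A97}, and part (ii) for a single transposition is due to \cite{ANT}.

\begin{theorem}\label{thm:narrow}
Let $\Sigma$ be a finite set of sentences valid in $\RPEA_\alpha$.
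\begin{enumerate}[label=(\roman*)]
\item Let $k<\omega$. There is a model $\gA$ of $\Sigma$ whose $\Gpa$-reduct is representable, and whose $\Gca$-reduct has no homomorphism into a full set algebra. Moreover, $\gA$ has a subalgebra $\gB$ which is a set algebra, and the base of $\gB$ has a finite partition into at least $k$ nonempty sets of $\gB$.
\item Let $\sigma$ be a permutation of $\alpha$ which has order two or is a $3$-cycle. There is a model $\gA$ of $\Sigma$ whose $\Gca$-reduct is representable, but no homomorphism of this reduct into a full set algebra preserves $\su_\sigma$.
\end{enumerate}
In both cases $\gA$ has more than one element.
\end{theorem}

\begin{proof}
In case (i) put $\sigma=[0,1]$. Let $p\in\{2,3\}$ be the order of $\sigma$, let $e$ be the number of its nontrivial cycles, and put $d=pe$. After renumbering the coordinates, we may assume that these cycles are on the sets $\{pj,\dots,pj+p-1\}$, $j<e$. Let $\ell$ be a large prime with $\ell\equiv11\pmod{12}$, and put $q=\ell-p+1$.

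The base $W$ is the disjoint union of the following sets: a copy $U_j$ of the field $\FF_\ell$ for each $j<e$; the set $K_j$ of all bijections $\ell\to U_j$, for each $j<e$; a copy $T_i$ of $\ZZ_q$ for $d\le i<\alpha$; and $\ell$ further points. Let $\Gamma$ be the product of the symmetric groups of the $U_j$ and the $T_i$. It acts on the $K_j$ by composition and fixes the further points. Define $\gB$ as in Section~\ref{sec:split}. The orbits of $\Gamma$ on $W$ are sets of $\gB$, and there are more than $\ell$ of them.

Let $R_0$ be the set of repetition-free $d$-sequences $x$ with $x_i\in U_{\lfloor i/p\rfloor}$ for $i<d$. Put
\[
R=R_0\times\prod_{d\le i<\alpha}T_i .
\]
This is an orbit, and each of its lines has $q$ elements. If $p=2$, then $\Lambda$ is generated by the commuting transpositions $[2j,2j+1]$, $j<e$. If $p=3$, it is the symmetric group on $\{0,1,2\}$. We put $\gA=\gB[\Omega]$, with the following choice of $\Omega$.
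\begin{itemize}
\item In case (i), $\Omega=\ZZ_{q+1}$, with the trivial action.
\item In case (ii) with $p=3$, $\Omega=\ZZ_q$, with the trivial action.
\item In case (ii) with $p=2$, $\Omega=\ZZ_q$. Here $[0,1]$ acts trivially, and each of the other $e-1$ generators acts by adding $q/2$.
\end{itemize}

\emph{$\gA$ satisfies $\Sigma$ if $\ell$ is large.} By compactness, $\Sigma$ follows from finitely many equations valid in $\RPEA_\alpha$. By Lemmas~\ref{lem:few} and~\ref{lem:split}(i), it is therefore enough to find a full equivariant colouring $R\to\Omega'$ whenever $|\Omega'|\le M$, where $M$ depends only on $\Sigma$ and $\alpha$. Colour one member of each $\Lambda$-orbit in $R$ uniformly and independently at random, and extend equivariantly. The members of a line have distinct ranges, so their colours are independent and uniform. The probability that some line misses some colour is at most $\alpha\ell^\alpha M(1-1/M)^q$. This is less than $1$ for large $\ell$.

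\emph{The reducts are representable.} In case (i) this is Lemma~\ref{lem:split}(iv). In case (ii) define $\chi_0:R_0\to\ZZ_q$ by
\[
\chi_0(x)=\sum_{j<e}\log(x_{2j}-x_{2j+1})\quad(p=2),\qquad
\chi_0(x)=\nu\Big(\frac{x_0-x_2}{x_1-x_2}\Big)\quad(p=3).
\]
Here $\log:\FF_\ell^\times\to\ZZ_q$ is a group isomorphism, and $\nu:\FF_\ell\setminus\{0,1\}\to\ZZ_q$ is a bijection. In both cases $\chi_0$ is bijective on every line of $R_0$. So
\[
\chi(s)=\chi_0(s_0,\dots,s_{d-1})+\sum_{d\le i<\alpha}s_i
\]
is a full colouring of $R$, and Lemma~\ref{lem:split}(ii) applies.

\emph{The homomorphisms do not exist.} Let $h$ be a homomorphism from the $\Gca$-reduct of $\gA$ into a full set algebra, and apply Lemma~\ref{lem:transfer} to its restriction to $\gB$. The set $K_j$ is nonempty, and the $\ell$ invariant relations $\{(w,w(i)):w\in K_j\}$, $i<\ell$, are functions on $K_j$ which partition $K_j\times U_j$. These are three-variable statements. Hence $|U_j'|=\ell$, and we may identify $U_j'$ with $U_j$. The relation $R$ is defined by inequalities and by conditions on single coordinates, so $h(R)=R_0\times\prod_iT_i'$.

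Fix the coordinates $i\ge d$ in the nonempty sets $T_i'$. The images of the atoms $\langle a,\mathrm{id}\rangle$ then define a map $\chi_1:R_0\to\Omega$. It sends every line onto $\Omega$, because $\cy_i\langle a,\mathrm{id}\rangle=\cy_iR$. In case (i) this is a contradiction, as lines have $q$ elements and $|\Omega|=q+1$. In case (ii), $\chi_1$ is bijective on every line. Suppose that $h$ preserves $\su_\sigma$. Then
\begin{equation}\label{eq:equiv}
\chi_1(x\circ\sigma)=\chi_1(x)\sigma\qquad\text{for all }x\in R_0 .
\end{equation}

Let $p=3$. The set $\chi_1^{-1}(0)$ has $\ell(\ell-1)$ elements. By \eqref{eq:equiv} it is a union of $\sigma$-orbits, each of size three. This contradicts $\ell\equiv2\pmod3$.

Let $p=2$. Then $q/2$ is odd. Since $\log(-1)=q/2$, we have $\chi_0(x\circ\sigma)=\chi_0(x)+eq/2$, while $\chi_1(x\circ\sigma)=\chi_1(x)+(e-1)q/2$ by \eqref{eq:equiv}. Let $g:R_0\to\ZZ_2$ be $\chi_0+\chi_1$ reduced modulo $2$. Then $g(x\circ\sigma)=g(x)+1$, and the sum of $g$ over any line is $0$. Order each $U_j$ linearly, and put
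\[
O=\{x\in R_0:\ x_{2j}<x_{2j+1}\text{ for all }j<e\},\qquad n_\lambda=\sum_{x\in O}g(x\circ\lambda)\quad(\lambda\in\Lambda).
\]
If $\tau=[2j,2j+1]$, then $O\lambda$ and $O\lambda\tau$ are disjoint, and their union is a union of lines in direction $2j$. So $n_{\lambda\circ\tau}=n_\lambda$, and therefore $n_\sigma=n_{\mathrm{id}}$. But $n_\sigma=n_{\mathrm{id}}+|O|$, and $|O|=\binom\ell2^e$ is odd because $\ell\equiv3\pmod4$. This contradiction completes the proof.
\end{proof}

The ``if'' parts of Theorems~\ref{main1} and~\ref{main3} are clear: take the defining equations as axioms. We turn to the other directions.

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
Let $G$ be as in Theorem~\ref{main1}, or let $G=\Gdf$ and $F$ be as in Theorem~\ref{main2}. In each case $G\cup F$ contains $G_0$. Suppose that the finite set $\Sigma$ axiomatizes $F$ over $G$, and put $n=\max(3,\alpha)$. The members of $G$ are $n$-variable operations.

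We claim that all patterns of all $f\in F$ have width at most $n$. This is true for the members of $G\cup G_0$. For any other $f$, the only property of $f$ that was used to construct $\gA_m$ in Section~\ref{sec:wide}, and to prove Lemmas~\ref{lem:nonrep} and~\ref{lem:ultra}, is that it has a pattern of width greater than $n$. If it has one, run the construction for $G\cup F$, with the pattern formula for $f$ and with $n$-variable formulas for the members of $G\cup G_0$. We get a non-representable model of $\Sigma$ whose $G$-reduct is a set algebra. This is impossible, and the claim follows.

For $G=\Gpea$ we are done by Lemma~\ref{lem:terms}(ii). For $G=\Gra$ we are done by Lemma~\ref{lem:terms}(i) and Tarski's theorem quoted in the proof of Lemma~\ref{lem:transfer}.

Let $G$ be $\Gpa$ or $\Gdf$, and suppose that some $f\in F$ is not term-definable from $\Gpa$. By Lemma~\ref{lem:terms}(iii), $f$ has a pattern $Z=\langle V,X_1,\dots,X_k,t\rangle$ in which some vertex $v$ occurs at least twice in $t$. By Lemma~\ref{lem:terms}(ii), we may regard the members of $F$ as $\Gpea$-terms. Then $\Sigma$ is valid in $\RPEA_\alpha$. Take $\gA$ and $\gB$ from Theorem~\ref{thm:narrow}(i), with a partition of the base $W$ into at least $|V|$ blocks. The $(G\cup F)$-algebra given by $\gA$ satisfies $\Sigma$ and has a representable $G$-reduct. So it has a homomorphism $h$ into a full set algebra, with base $U$. We show that $h$ preserves the diagonals, contrary to Theorem~\ref{thm:narrow}(i).

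Apply Lemma~\ref{lem:transfer} to $\gB$, and let $\Delta$ be the identity relation on $W$. Then $h(\di_{ij})=\{s:(s_i,s_j)\in\Delta'\}$, and $\Delta'$ is reflexive. Let $(a,b)\in\Delta'$. We need $a=b$. There is a block $W_v$ of the partition with $a,b\in W_v'$. Choose distinct further blocks $W_u$ for the other vertices $u\in V$, and put $E_{uw}=W_u\times W_w$ for all $u,w\in V$. For this $Z$-system, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:diag}
[t]\cap f^W(\bar Y)=[t]\cap\bigcap_{t_i=t_j}\Di_{ij},
\end{equation}
and the same equation holds for the primed system on $U$. Choose $s\in h([t])$ as follows. At one place $i$ with $t_i=v$ put $a$, and at all other such places put $b$. For $u\ne v$, put the same member of $W_u'$ at all places $i$ with $t_i=u$. Then $s$ is in the $h$-image of the right side of \eqref{eq:diag}. As $h$ preserves $f$, the sequence $s$ belongs to the left side of the primed equation, and hence to its right side. Thus $a=b$.
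\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Suppose that the finite set $\Sigma$ axiomatizes $F$ over $\Gca$. As in the previous proof, the pattern of each $f\in F$ has width at most $\alpha$, and we regard the members of $F$ as $\Gpea$-terms.

Let $X_i=\{x^i\}$ in the pattern of $f$, and put $x^0=t$. Call a permutation $\sigma\ne\mathrm{id}$ a \emph{twist} of $f$ if $x^j=x^i\circ\sigma$ for some $i,j$ with $x^i$ repetition-free. By Lemma~\ref{lem:terms}(iv), it is enough to show that no member of $F$ has a twist. Suppose otherwise, and let $H$ be the group generated by all twists of members of $F$.

The pattern of $f^\rho$ is obtained by replacing each $x^i$ with $x^i\circ\rho^{-1}$, and this turns a twist $\sigma$ into $\rho\circ\sigma\circ\rho^{-1}$. So if $F$ is closed under renaming, then $H$ is a nontrivial normal subgroup of the symmetric group on $\alpha$. It then contains the alternating group, or it is the four-group in the case $\alpha=4$. Hence $H$ contains an element $\sigma_0$ which has order two or is a $3$-cycle. If $\alpha\le4$, then every nontrivial subgroup contains such an element.

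Let $\sigma$ be a twist of $f$, with $x^j=x^i\circ\sigma$. In a set algebra, $Y_0\cap f(Y_1,\dots,Y_k)$ is nonempty exactly when some map $g$ satisfies $g\circ x^l\in Y_l$ for all $l\le k$. Let $u(y,z)$ be the term obtained from $Y_0\cdot f(Y_1,\dots,Y_k)$ by putting $y$ for $Y_i$, $z$ for $Y_j$, and $1$ for the other $Y_l$. Then the equation
\begin{equation}\label{eq:twist}
\cy_0\dots\cy_{\alpha-1}\,u(y,z)=\cy_0\dots\cy_{\alpha-1}(y\cdot\su_\sigma z)
\end{equation}
is valid in $\RPEA_\alpha$. Add these equations to $\Sigma$, for all twists, together with the equations saying that $\sigma\mapsto\su_\sigma$ is an action of the symmetric group by Boolean automorphisms. Take $\gA$ from Theorem~\ref{thm:narrow}(ii) for this larger set and for $\sigma_0$.

By the choice of $\Sigma$, there is a homomorphism $h$ from $\gA$ into a full set algebra with respect to $\Gca\cup F$. It preserves the left side of \eqref{eq:twist}. So $y\cdot\su_\sigma z=0$ implies $h(y)\cap\Su_\sigma h(z)=\emptyset$. Taking $y=-\su_\sigma z$, we get $\Su_\sigma h(z)\subseteq h(\su_\sigma z)$. The same inclusion for $-z$ gives equality. Thus $h$ preserves $\su_\sigma$ for every twist $\sigma$, hence for every $\sigma\in H$, and in particular for $\sigma_0$. This contradicts Theorem~\ref{thm:narrow}(ii).
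\end{proof}

\section{$\tr_{ij}$ needs unboundedly many variables over $\RCA_\alpha$ for infinite $\alpha$}\label{sec:infinite}

In this section, we prove Theorem~\ref{main5}. The algebras of Section~\ref{sec:narrow} cannot simply be continued to infinitely many dimensions. There would be infinitely many distinct copies $R\tau$, and a single element $\sum_a\langle a,\tau_a\rangle$ could separate all the colours. We avoid this by splitting an orbit that is invariant under all transpositions.

\begin{theorem}\label{thm:inf}
Let $\alpha$ be infinite and $k<\omega$. There is an algebra $\gA$ with operations $\cy_i,\di_{ij},\tr_{ij}$, $i,j<\alpha$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Some equation valid in all set algebras fails in $\gA$.
\item Every $k$-generated subalgebra of $\gA$ is isomorphic to a set algebra.
\item The transposition-free, the diagonal-free and the cylindrification-free reducts of $\gA$ are isomorphic to set algebras.
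\end{enumerate}
\end{theorem}

\begin{proof}
Put $q=2^{k+1}$, $I=\alpha\cup\{*\}$ with a new element $*$, and $P=I\times\ZZ_q$. The sets $\{i\}\times\ZZ_q$ are the \emph{blocks}, and $E$ is the equivalence relation on $P$ whose classes they are. The base $W$ is the disjoint union of $P$ and $K={}^{3q}P$. Let $\Gamma$ be the group of the permutations of $P$ that preserve $E$, acting on $K$ by composition. Put
\[
R=\{s\in{}^\alpha P:\ \text{the }s_i\text{ lie in distinct blocks, and they miss exactly one block}\}.
\]
This is an orbit of repetition-free sequences, and $\Lambda=\Pi$. Each line has $2q$ elements, since $s_i$ can be moved within its own block or into the missing one. Let $\Omega=\ZZ_{2q}$ with the trivial action, and let $\gA=\gB[\Omega]$. We regard the $\su_{ij}$ as derived operations.

Take a sum function $\mu:{}^\alpha\ZZ_q\to\ZZ_q$. For $s\in R$, let $\chi(s)$ be the value of $\mu$ at the sequence of the second components of the $s_i$. This is a full $\Pi$-invariant colouring with $q$ colours. By merging colours, we get one with any smaller positive number of colours. Now (ii) follows from Lemmas~\ref{lem:few} and~\ref{lem:split}(i).

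For (iii), the diagonal-free reduct is covered by Lemma~\ref{lem:split}(iv). Colouring $s$ according to its missing block gives a surjective invariant colouring, so Lemma~\ref{lem:split}(iii) covers the cylindrification-free reduct. For the transposition-free reduct we need a full colouring with $2q$ colours. Let $\bar s$ be the permutation of $I$ which sends $i<\alpha$ to the index of the block of $s_i$, and $*$ to the index of the missing block. Choose a representative in each left coset of the group of finitary permutations of $I$. Write $\bar s=\rho\circ\tau$ with $\rho$ a representative and $\tau$ finitary, and let $\varepsilon(s)$ be the sign of $\tau$. Moving $s_i$ into the missing block changes $\bar s$ to $\bar s\circ[i,*]$, and so changes $\varepsilon(s)$. Hence $s\mapsto(\chi(s),\varepsilon(s))$ takes all its $2q$ values on every line, and Lemma~\ref{lem:split}(ii) applies.

It remains to prove (i). Put $\beta=2q+1$.

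\begin{lemma}\label{lem:inf}
Let $h:A\to\Sb({}^\beta U)$ be a Boolean homomorphism that preserves $\cy_i,\di_{ij},\tr_{ij}$ for $i,j<\beta$. Then $h(R)=\emptyset$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:inf}]
For $j<3q$ let $N_j=\{(w_j,w):w\in K\}$. The following hold in $\gB$:
\begin{gather}
R=(\Cy_0R\cap\Cy_iR)\setminus E^{0i}\qquad(0<i<\beta),\label{eq:i1}\\
\Cy_0R\cap E^{01}\subseteq\Cy_1R,\label{eq:i2}\\
\Cy_1\Big(-\Cy_0\big(\Cy_1R\setminus\textstyle\bigcup_{j<3q}N_j^{01}\big)\Big)={}^\alpha W.\label{eq:i3}
\end{gather}
For \eqref{eq:i1}, note that in a member of $\Cy_0R\cap\Cy_iR$ only the entries at $0$ and $i$ can share a block. For \eqref{eq:i2}, move $s_1$ into one of the two blocks that $s$ misses. For \eqref{eq:i3}, note that for any $s$ the set $\{a:s(0/a)\in\Cy_1R\}$ does not depend on $s_1$, and it is empty or a union of three blocks. So it is contained in the range of some $w\in K$.

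Put $R'=h(R)$ and apply Lemma~\ref{lem:transfer} to $\gB$. The primed versions of \eqref{eq:i1}--\eqref{eq:i3} hold in $\Sb({}^\beta U)$. The members of $R'$ are repetition-free sequences from $P'$. As $q+1\le\beta$, the relation $E'$ is an equivalence on $P'$ with classes of size $q$. For each $w\in U$ and $j<3q$ there is at most one $a$ with $(a,w)\in N_j'$. The images of the $2q$ atoms below $R$ colour $R'$. Every line of $R'$ carries all $2q$ colours. Both $R'$ and the colouring are invariant under permuting the coordinates, because the $\tr_{ij}$ fix these atoms.

Suppose that $s\in R'$, and put
\[
L=\{a:\ s(0/a)\in R'\}\ \subseteq\ M=\{a:\ s(0/a)\in\Cy_1R'\}.
\]
By \eqref{eq:i3}, $|M|\le3q$. The $E'$-class of $s_1$ is contained in $M$ by \eqref{eq:i2}, and it is disjoint from $L$ by \eqref{eq:i1}. So $|L|\le2q$. This holds for every $s\in R'$ and, by symmetry, in every direction. Hence each line of $R'$ has exactly $2q$ members, and they have distinct colours.

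Choose $a\in L$ outside the $E'$-class of $s_0$. We claim that $s(i/a)\in R'$ for all $i<\beta$. For $i=0$ this is the choice of $a$. For $i>0$, we have $s(i/a)\in\Cy_iR'$, and also $s(i/a)\in\Cy_0R'$, because
\[
s(i/a)(0/s_i)=s(0/a)\circ[0,i]\in R'.
\]
So the claim follows from \eqref{eq:i1}.

For $i\ne j$, the sequences $s(i/a)$ and $s(j/a)\circ[i,j]$ differ exactly at place $j$. They lie on a common line, so their colours are distinct. The second has the same colour as $s(j/a)$. Thus the $2q+1$ sequences $s(i/a)$, $i<\beta$, have pairwise distinct colours. But there are only $2q$ colours.
\end{proof}

By Lemma~\ref{lem:inf}, the reduct of $\gA$ to the operations with indices below $\beta$ is not in the variety $\RPEA_\beta$. So an equation valid in $\RPEA_\beta$ fails in $\gA$. This equation is valid in the $\alpha$-dimensional set algebras, too. Indeed, the corresponding reduct of the full set algebra on ${}^\alpha U$ is isomorphic to a direct power of the full set algebra on ${}^\beta U$, with one factor for each choice of the coordinates outside $\beta$. This proves (i), and Theorem~\ref{thm:inf}.
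\end{proof}

We now prove Theorem~\ref{main5}. Given $k$, take $\gA$ from Theorem~\ref{thm:inf}. By (i), some member of $\Sigma$ fails in $\gA$. By (ii), it has more than $k$ variables. By (iii), it contains a transposition, a diagonal constant and a cylindrification.

\medskip

We end with a case that our methods leave open. To settle it, it would be enough to extend Theorem~\ref{thm:narrow}(ii) to all permutations of odd prime order.

\begin{problem}
Does Theorem~\ref{main3} hold for $\alpha\ge5$ without the assumption that $F$ is closed under renaming?
\end{problem}

\end{document}
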